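\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[scale=0.80]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfi}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Pe}{P_e(G)}
\newcommand{\Pea}{P_{e,a}(G)}
\newcommand{\hnu}{\hat{\nu}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the asymptotics of lowlying Dirichlet eigenvalues\\
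of Witten Laplacians on pinned path groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a compact connected Lie group, and let $-L_{\la,\D}$ be the Dirichlet
Witten Laplacian on a domain $\D$ of the pinned path space over $G$, for the
Brownian bridge with variance parameter $\la^{-1}$. Aida proved that, as
$\la\to\infty$, the lowlying spectrum of $-\la^{-1}L_{\la,\D}$ is given by
Gaussian models at the geodesics in $\D$, away from the essential spectra of these
models. We give a short proof of this theorem. Integration by parts yields a Hardy
type inequality which localizes functions of low energy near the geodesics. After
a Gaussian variable is adjoined, an explicit change of variable compares the
Dirichlet form near each geodesic with the form of its model. Rough paths, large
deviations and log-Sobolev inequalities on the pinned space are not used. The
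argument also gives convergence of the spectrum near the essential spectra of the
models.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $E$ be a Morse function on $\RR^d$ which behaves well at infinity, and
consider the form $\la^{-1}\int|Df|^2e^{-\la E}dx$ in $L^2(e^{-\la E}dx)$. As
$\la\to\infty$, its lowlying eigenvalues are described by harmonic oscillators at
the critical points (see \cite{simon} for the method). A critical point at which
the Hessian has eigenvalues $\zeta_k$ contributes the numbers
\begin{equation}\label{oscillator}
 \sum_k\bigl(n_k|\zeta_k|+\zeta_k^-\bigr),\qquad n_k\in\ZZ_{\ge0},\qquad
 \zeta^-:=\max(-\zeta,0).
\end{equation}
Two facts lie behind this. Functions of bounded energy concentrate near the
critical points, and there $E$ may be replaced by its quadratic part.

The pinned Brownian motion measure on a compact Lie group $G$ is formally a
multiple of $e^{-\la E(\gamma)}d\gamma$, where $E$ is the energy of the path. The
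critical points are now geodesics. There is no Lebesgue measure, and the sets
(\ref{oscillator}) have accumulation points. For earlier work on the bottom of
the spectrum on Wiener spaces and pinned path spaces, see
\cite{aida-wiener,aida-gap,eberle}. The Hessian of $E$ on the pinned path group
was diagonalized in \cite{aida-hessian}.

In \cite{aida}, Aida proved that on four families of domains $\D$ the numbers
(\ref{oscillator}) are the limits of the Dirichlet eigenvalues, outside a
neighborhood of the accumulation points. This is Theorem~\ref{main} below, and we
know of no other proof of it. His proof realizes the pinned space as a submanifold
of the Wiener space and constructs charts on it by rough path analysis. It then
computes the generator in these charts and estimates approximate eigenfunctions
and spectral projections. Localization is obtained from a refinement
\cite{aida-lsi} of Gross's log-Sobolev inequality with a potential
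\cite{gross-loop}, together with large deviations and the Laplace method.

The proof given here works only with quadratic forms and first derivatives. It has
three steps.
\begin{enumerate}
\item[(i)] We adjoin a Gaussian variable $v$ in the Lie algebra, which leaves the
lowlying spectrum unchanged. Near a geodesic $e^{t\xi}$, the map
$(\gamma,v)\mapsto e^{tv}\gamma_te^{-t\xi}$ is almost an isometry into the
\emph{unpinned} path group, and the measure has an explicit density
$e^{-\la\Phi}$ there. The form involves only the gradient of $\Phi$, which is
linear up to martingales with small quadratic variation.
\item[(ii)] The defect in the differential equation of a geodesic is essentially a
divergence. Integration by parts therefore gives a Hardy type inequality, and
hence localization.
\item[(iii)] An elementary lemma turns these two estimates into closeness of the
resolvents in operator norm. The essential spectrum then needs no separate
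treatment.
\end{enumerate}

Several ingredients are borrowed. Moving the end point by $e^{tv}$ in order to
pass to the unpinned group is Gross's device \cite{gross-loop}, refined in
\cite{aida-lsi}. The Gaussian models and their spectra are those of
\cite{aida-hessian,aida}. The semiboundedness inequality (\ref{ngs}) goes back to
Federbush \cite{federbush}, and its use in semiclassical problems follows
\cite{aida-wiener}. Lemma~\ref{abstract} is a variant of Post's quasi-unitary
equivalence \cite{post,post-zimmer}. What we add is the Hardy type inequality of
(ii) and the first order comparison of forms in (i). No result of \cite{aida} or
\cite{aida-lsi} is used.

Section 2 states the results, lists the standard facts that we need and treats the
Gaussian model. Section 3 contains the change of variable, and Section 4 completes
step (i). Step (ii) is carried out in Section 5, and step (iii) in Section 6.

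\section{Preliminaries and statement of the results}

\subsection{Witten Laplacians on domains in pinned path groups}

Let $G\subset SU(n)$ be a compact connected Lie group of dimension $d$, with unit
$e=I$ and Lie algebra $\g$. We give $M(n,\CC)$ the inner product
$(A,B)=\mathrm{Re}\,\mathrm{tr}\,AB^*$, and we fix an orthonormal basis
$\{\sigma_\alpha\}$ of $\g$. Let $p(t,x,y)$ be the kernel of $e^{t\Delta/2}$, and
put $p_\la(x)=p(\la^{-1},e,x)$ for $\la\ge1$.

Let $\Pe$ be the space of continuous paths $[0,1]\to G$ starting at $e$, and let
$\Pea$ be the subset of paths ending at $a$. The Brownian motion with transition
density $p(\la^{-1}t,x,y)$ has law $\nu_\la$ on $\Pe$, and its bridge has law
$\nu_{\la,a}$ on $\Pea$. The left and right developments of $\gamma$ are the
Stratonovich integrals
\[
 w_t=\int_0^t\gamma_s^{-1}\circ d\gamma_s,\qquad
 b_t=\int_0^t\circ\, d\gamma_s\,\gamma_s^{-1}.
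\]
Besides the uniform norm $\|x\|_\infty$ of a path $x$, we use
\[
 \|x\|_*^2=\int_0^1|x_t|^2dt+|x_1|^2 .
\]

Let $H$ be the space of $\g$-valued paths with $h_0=0$ and
$|h|^2=\int_0^1|\dot h_t|^2dt<\infty$, and let $H_0=\{h\in H\mid h_1=0\}$. For a
smooth cylindrical function $F$, put
$\nabla_hF(\gamma)=\frac{d}{ds}F(e^{sh}\gamma)|_{s=0}$. This defines a gradient
$\nabla F$, with values in $H$ on $\Pe$ and in $H_0$ on $\Pea$. For either measure
$\nu$, let $W^{1,p}(\nu)$ be the closure of the smooth cylindrical functions in the
norm $\|F\|_{L^p}+\|\nabla F\|_{L^p}$. We write
$\cS(\nu)=\bigcap_{2\le p<\infty}W^{1,p}(\nu)$. An unmarked norm $\|\cdot\|$ of a
function is its $L^2$ norm.

\begin{dfi}\label{domain}
Let $M>0$ and $\D=\{\gamma\in\Pea\mid\varphi(\gamma)<M\}$, where $\varphi(\gamma)$
is one of
\[
 \max_{0\le i<K}\ \sup_{s,t\in[\frac iK,\frac{i+1}K]}|\gamma_t-\gamma_s|,\qquad
 \Bigl(\iint_{0<s<t<1}\frac{|\gamma_t-\gamma_s|^{4m}}{|t-s|^{2+2m\theta}}\,ds\,dt
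 \Bigr)^{\frac1{4m}},\qquad
 \sup_{s<t}\frac{|\gamma_t-\gamma_s|}{|t-s|^\beta},\qquad |b_1| .
\]
Here $K,m\in\NN$, $0<\beta<1/2$, $0<\theta<1$ and $2m(1-\theta)>1$. The last
condition is the one under which the second functional is finite on Brownian paths.
In the first case we assume $M<1$. We denote by $-L_{\la,\D}$ the nonnegative
generator in $L^2(\D,\nu_{\la,a})$ of the form
\[
 \E_{\la,\D}(f,f)=\int|\nabla f|^2d\nu_{\la,a},\qquad
 \mathrm{D}(\E_{\la,\D})=\{f\in W^{1,2}(\nu_{\la,a})\mid f=0
 \text{ a.s.\ outside }\D\}.
\]
\end{dfi}

These domains are the sets $D_{K,\delta}$ (with $\delta=M$), $B_{M,m,\theta}$,
$C_{M,\beta}$ and $\mathscr{D}_M$ of \cite{aida}. The form is densely defined by
Lemma~\ref{phi} below. Normalizing the measure on $\D$ does not change the
generator.

\subsection{Hessian of the energy and main theorem}

The geodesics in $\Pea$ are the paths $l_\xi(t)=e^{t\xi}$ with $e^\xi=a$. The right
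development of $l_\xi$ is $t\xi$. We assume throughout:
\begin{itemize}
\item[(A)] $\D$ contains exactly $N$ geodesics $l_{\xi_1},\dots,l_{\xi_N}$, where
$1\le N<\infty$, and no geodesic lies in $\partial\D=\{\varphi=M\}$.
\end{itemize}
The Hessian of the energy at $l_\xi$ is $I+T_\xi$, where $T_\xi$ acts on $H_0$ by
\[
 (T_\xi h)_t=\int_0^t[h_s,\xi]\,ds-t\int_0^1[h_s,\xi]\,ds .
\]
For us this formula is a definition.

\begin{lem}\label{hessian}
$T_\xi$ is a self-adjoint Hilbert--Schmidt operator, and $I+T_{\xi_i}$ is invertible
for $1\le i\le N$.
\end{lem}

\begin{proof}
The space $\g$ is the orthogonal sum of $\ker\ad\,\xi$ and of planes, identified
with $\CC$, on which $\ad\,\xi$ is multiplication by some $2\pi\sqrt{-1}\,\omega$
with $\omega>0$. The operator $T_\xi$ vanishes on paths in the kernel. In such a
plane, the complex multiples of $e^{2\pi\sqrt{-1}kt}-1$ $(k\in\ZZ\setminus\{0\})$
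are eigenvectors with eigenvalue $-\omega/k$. This proves the first claim.

If $I+T_\xi$ is not invertible, then some $\omega$ is an integer. A nonzero $x$ in
the corresponding plane satisfies $\Ad(a)x=x$ and $[x,\xi]\ne0$. The paths
$e^{sx}l_\xi e^{-sx}$ $(s\in\RR)$ then form an infinite family of geodesics in
$\Pea$ on which $\varphi$ is constant. For $\xi=\xi_i$ this contradicts (A).
\end{proof}

Let $\zeta_k(\xi)$ $(k\ge1)$ be the eigenvalues of $I+T_\xi$, repeated according to
multiplicity. Let $\Lambda(\xi)$ be the family of numbers (\ref{oscillator}) for
these $\zeta_k$, indexed by the finitely supported sequences $(n_k)$. Let
$\Lambda(\xi)^a$ be the set of its accumulation points and points of infinite
multiplicity. Put $\Lambda=\bigcup_i\Lambda(\xi_i)$, counting multiplicities, and
$\Lambda^a=\bigcup_i\Lambda(\xi_i)^a$. For $R>0$ and $0<r<1$, the set
\[
 F_{R,r}=[0,R]\setminus\bigl(\Lambda^a+(-r,r)\bigr)
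\]
is compact and disjoint from $\Lambda^a$. Hence it contains a finite number
$N_R(r)$ of elements of $\Lambda$.

\begin{thm}[Aida \cite{aida}]\label{main}
Assume {\rm (A)}. Let $R\notin\Lambda$, and let $r$ be a continuity point of $N_R$.
Let $e_1\le\dots\le e_L$ be the elements of $\Lambda$ in $F_{R,r}$, where
$L=N_R(r)$. Then there is $\la_0$ such that the following hold.
\begin{enumerate}
\item[$(1)$] For $\la\ge\la_0$, the spectrum of $-\la^{-1}L_{\la,\D}$ in $F_{R,r}$
consists of $L$ eigenvalues $e_1(\la)\le\dots\le e_L(\la)$, counting multiplicities.
\item[$(2)$] $\lim_{\la\to\infty}e_j(\la)=e_j$ for $1\le j\le L$.
\end{enumerate}
\end{thm}

We deduce this from a stronger statement. For $\mathcal I\subset\RR$, let
$n_\la(\mathcal I)$ be the rank of the spectral projection of $-\la^{-1}L_{\la,\D}$
on $\mathcal I$. Let $n_\infty(\mathcal I)$ be the number of elements of $\Lambda$ in
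$\mathcal I$. Both numbers may be infinite.

\begin{thm}\label{strong}
Assume {\rm (A)}. Let $\mathcal I$ be a compact interval contained in a bounded open
interval $\mathcal I'$. Then, for all sufficiently large $\la$,
\[
 n_\la(\mathcal I)\le n_\infty(\mathcal I')\qquad\text{and}\qquad
 n_\infty(\mathcal I)\le n_\la(\mathcal I').
\]
\end{thm}

\begin{rem}
In \cite{aida} it is also assumed that $a$ is outside the cut locus of $e$, that
$\D$ contains the minimal geodesic, and that $\nu_{\la,a}(\partial\D)=0$. We do not
need these assumptions. The condition there that $\delta$ be sufficiently small has
become $\delta<1$. Theorem~\ref{strong} allows $\mathcal I$ to meet $\Lambda^a$, but
it does not determine the type of the spectrum there.
\end{rem}

Below, $C$ and $c$ are positive constants. They, and the constants in $O(\cdot)$, may
depend on $G$, $a$, $\D$ and the number $\kappa$ of Section 3. They do not depend on
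$\la$ or on the small parameter $\ep$.

\subsection{Preliminaries from stochastic analysis}

We use the following standard facts of the calculus on path groups
\cite{malliavin,gross-loop,aida-sobolev,shigekawa}.
\begin{itemize}
\item[(S1)] We have $\nu_\la=\int_G\nu_{\la,x}\,p_\la(x)\,dx$. On the $\sigma$-field
of times up to $t<1$, the measure $\nu_{\la,x}$ has the bounded density
$p(\la^{-1}(1-t),\gamma_t,x)/p_\la(x)$ with respect to $\nu_\la$.
\item[(S2)] Under $\nu_\la$, both $w$ and $b$ are Brownian motions in $\g$ with
variance parameter $\la^{-1}$. With $\Gamma=\sum_\alpha\sigma_\alpha^2$, the It\^o
equations are
\[
 d\gamma=\gamma\,dw+\tfrac1{2\la}\gamma\Gamma\,dt
 =db\,\gamma+\tfrac1{2\la}\Gamma\gamma\,dt,\qquad db=\Ad(\gamma)\,dw .
\]
Under $\nu_{\la,a}$, the path $b$ is continuous on $[0,1]$ and $\|b\|_\infty$ has all
moments.
\item[(S3)] We have $w_t,b_t\in\cS(\nu_\la)$ and $b_t\in\cS(\nu_{\la,a})$, with
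\[
 \nabla_hw_t=\int_0^t\Ad(\gamma_s^{-1})\dot h_s\,ds,\qquad
 \nabla_hb_t=h_t+\int_0^t[\dot h_s,b_t-b_s]\,ds .
\]
In particular $|\nabla b_t|\le C(1+|b_t|+\|b\|_*)$.
\item[(S4)] For $h\in H_0$ and $F\in\cS(\nu_{\la,a})$,
\[
 \int\nabla_hF\,d\nu_{\la,a}=\la\int\Bigl(\int_0^1(\dot h_s,db_s)\Bigr)F\,d\nu_{\la,a}.
\]
\item[(S5)] The map $\gamma\mapsto w$ identifies $(\Pe,\nu_\la)$ with the flat Wiener
space, and $W^{1,2}(\nu_\la)$ with the Sobolev space $\DD^{1,2}$. The Malliavin
gradient $D$ satisfies $\frac d{ds}(DF)_s=\Ad(\gamma_s^{-1})\frac d{ds}(\nabla F)_s$.
In particular $|DF|=|\nabla F|$.
\end{itemize}
We recall why (S3) holds for all exponents $p$. Let $\Pi$ be the orthogonal
projection of $M(n,\CC)$ onto $\g$. Then $w$ and $b$ are the limits of the Riemann
sums $\sum_j\Pi(\gamma_{t_j}^{-1}\gamma_{t_{j+1}})$ and
$\sum_j\Pi(\gamma_{t_{j+1}}\gamma_{t_j}^{-1})$. These sums and their gradients
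converge in every $L^p$. In the pinned case one uses (S1) on $[0,\frac12]$ and time
reversal on $[\frac12,1]$. This description also shows that a version of $b$ for
$\nu_\la$ is a version for $\nu_{\la,x}$ for almost every $x$.

\begin{lem}\label{phi}
We have $\varphi\wedge M\in\cS(\nu_{\la,a})$ and
$|\nabla(\varphi\wedge M)|\le C(1+\|b\|_*)$.
\end{lem}

\begin{proof}
For $\varphi=|b_1|$ this follows from (S3). In the other cases $\varphi$ is a
seminorm on matrix valued paths which is monotone in the quantities
$|\gamma_t-\gamma_s|$, and $\varphi(h)\le C|h|$ for $h\in H$. Since
\[
 |e^{h_t}\gamma_t-e^{h_s}\gamma_s|\le|\gamma_t-\gamma_s|+|h_t-h_s|,
\]
we get $|\varphi(e^h\gamma)-\varphi(\gamma)|\le C|h|$. The same bound holds when the
supremum is replaced by a finite maximum, or the integral by a Riemann sum away from
the diagonal. These approximations are Lipschitz cylindrical functions, so their
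gradients are bounded by $C$. Weak compactness in $W^{1,p}$ lets us pass to the limit.
\end{proof}

\subsection{Ornstein--Uhlenbeck type operators on the Wiener space}

We use the identification (S5) and put $\|u\|_1^2=\|u\|^2+\la^{-1}\|Du\|^2$. The
Gaussian log-Sobolev inequality \cite{gross-lsi} states that
$\int u^2\log(u^2/\|u\|^2)\,d\nu_\la\le2\la^{-1}\|Du\|^2$. Together with Jensen's
inequality it gives, for measurable $V\ge0$ and $u\in\DD^{1,2}$,
\begin{equation}\label{ngs}
 \int Vu^2d\nu_\la\le2\la^{-1}\|Du\|^2+\|u\|^2\log\int e^Vd\nu_\la .
\end{equation}
Let $\Omega$ be a set with $0<\nu_\la(\Omega)<1$. Taking
$V=1_\Omega\log(1/\nu_\la(\Omega))$, we obtain
\begin{equation}\label{small}
 \|1_\Omega u\|^2\le\frac{2\|u\|_1^2}{\log(1/\nu_\la(\Omega))}.
\end{equation}

\begin{lem}\label{model}
Let $T$ be a self-adjoint Hilbert--Schmidt operator on $H$ such that $I+T$ is
invertible, with eigenvalues $\zeta_k$. For $u\in\DD^{1,2}$ put
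\[
 q_T(u)=\la^{-1}\int\bigl|Du+\tfrac\la2u\,Tw\bigr|^2d\nu_\la .
\]
\begin{enumerate}
\item[$(1)$] The norms $(q_T(u)+\|u\|^2)^{1/2}$ and $\|u\|_1$ are equivalent, with
constants depending only on $T$. In particular $q_T$ is closed.
\item[$(2)$] The operator associated with $q_T$ has an orthonormal basis of
eigenfunctions. Its eigenvalues are the numbers $(\ref{oscillator})$, indexed by the
finitely supported sequences $(n_k)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\{h_k\}$ be an orthonormal basis of $H$ with $Th_k=\tau_kh_k$, where
$\tau_k=\zeta_k-1$. The variables $x_k=\sqrt\la\,(w,h_k)$ are independent standard
Gaussians, and $Tw=\sum_k\tau_k(w,h_k)h_k$. Thus
\[
 q_T(u)=\sum_k\|c_ku\|^2,\qquad c_k=\partial_k+\tfrac12\tau_kx_k .
\]

(1) We have $c_k+c_k^*=\zeta_kx_k$ and $[c_k,c_k^*]=\zeta_k$. Hence, for polynomials $u$,
\[
 |\zeta_k|\,\|x_ku\|\le2\|c_ku\|+|\zeta_k|^{1/2}\|u\| .
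\]
The case $\tau_k=0$ of this computation gives $\|x_ku\|\le2\|\partial_ku\|+\|u\|$.
Since $\sum\tau_k^2<\infty$ and $\inf|\zeta_k|>0$, the sum
$\sum_k\tau_k^2\|x_ku\|^2$ is bounded by a multiple of either squared norm. This
proves (1).

(2) Conjugation by $e^{-x_k^2/4}$ turns $c_k^*c_k$ into the oscillator
$-\partial^2+\frac14\zeta_k^2x^2-\frac12\zeta_k$ in $L^2(dx)$. So $c_k^*c_k$ has the
eigenvalues $n|\zeta_k|+\zeta_k^-$, with eigenfunctions
\[
 \phi_{k,n}=|\zeta_k|^{1/4}H_n(|\zeta_k|^{1/2}x_k)\,e^{(1-|\zeta_k|)x_k^2/4},
\]
where $H_n$ are the normalized Hermite polynomials. Note that
\[
 \int\phi_{k,0}\,d\nu_\la=\Bigl(\frac{2|\zeta_k|^{1/2}}{1+|\zeta_k|}\Bigr)^{1/2}
 =1-O(\tau_k^2).
\]
By Kakutani's theorem \cite{kakutani}, $\prod_k\phi_{k,0}$ converges in $L^2$. Its
square is the strictly positive density of the product Gaussian measure with
variances $|\zeta_k|^{-1}$. By completeness of the Hermite polynomials for that
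measure, the products $\phi=\prod_k\phi_{k,n_k}$ form an orthonormal basis of
$L^2(\nu_\la)$.

Fix such a $\phi$. Let $\mu$ be the corresponding number (\ref{oscillator}), and let
$\phi^{j}$ be the product of the first $j$ factors. For large $j$ we have
$q_T(\phi^j,u)=(\mu+\frac14\sum_{k>j}\tau_k^2)(\phi^j,u)$ whenever $u\in\DD^{1,2}$
depends only on $x_1,\dots,x_j$. Taking $u=\phi^j$ and using (1), we see that
$\phi^j\to\phi$ weakly in $\DD^{1,2}$. Letting $j\to\infty$ gives
$q_T(\phi,u)=\mu(\phi,u)$ for all polynomials $u$, and hence for all $u\in\DD^{1,2}$.
\end{proof}

\section{A product coordinate system and a change of variable formula}

Fix $\kappa>0$, and let $\pi$ be the Gaussian probability measure on $\g$
proportional to $e^{-\la\kappa|v|^2/2}dv$. On $\Pea\times\g$ we use the measure
$\hnu=\nu_{\la,a}\otimes\pi$ and the gradient $\hat\nabla=(\nabla,\partial_v)$, which
takes values in $H_0\oplus\g$. The spaces $W^{1,p}(\hnu)$ and $\cS(\hnu)$ are defined
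as before, starting from smooth cylindrical functions with compact support in $v$.
For $f\in W^{1,2}(\hnu)$ put
\[
 \|f\|_A^2=\|f\|^2+\la^{-1}\|\hat\nabla f\|^2 .
\]
Let $A$ be the operator in $L^2(\D\times\g,\hnu)$ of the form
$\la^{-1}\|\hat\nabla f\|^2$, restricted to the functions in $W^{1,2}(\hnu)$ which
vanish outside $\D\times\g$. Expanding in Hermite polynomials of $v$, we get
\begin{equation}\label{sum}
 A\simeq\bigoplus_{\mathbf k\in\ZZ_{\ge0}^d}
 \bigl(-\la^{-1}L_{\la,\D}+\kappa(k_1+\dots+k_d)\bigr).
\end{equation}
So $A$ and $-\la^{-1}L_{\la,\D}$ have the same spectrum below $\kappa$, with the same
multiplicities.

We need two known quasi-invariance formulas \cite{malliavin,gross-loop}. We write
$e^{\cdot v}$ for the path $e^{tv}$.

\begin{lem}
For $\xi,v\in\g$ and measurable $F\ge0$,
\begin{align}
 \int F\,d\nu_\la&=\int F(\gamma e^{\cdot\xi})\,
 e^{-\la(\xi,w_1)-\la|\xi|^2/2}\,d\nu_\la,\label{right}\\
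 p_\la(a)\int F\,d\nu_{\la,a}&=p_\la(e^va)\int F(e^{-\cdot v}\gamma)\,
 e^{\la(v,b_1)-\la|v|^2/2}\,d\nu_{\la,e^va}.\label{left}
\end{align}
\end{lem}

\begin{proof}
The left development of $\gamma e^{\cdot\xi}$ is $\int\Ad(e^{-t\xi})(dw+\xi\,dt)$, so
(\ref{right}) is Girsanov's theorem. In the same way, the right development of
$e^{-\cdot v}\gamma$ is
\begin{equation}\label{development}
 \int_0^t\Ad(e^{-sv})\,db_s-tv .
\end{equation}
Hence $e^{-\cdot v}\gamma$ is a Brownian motion up to time $s$ under $Q_s\nu_\la$,
where $Q_s=e^{\la(v,b_s)-\la s|v|^2/2}$. Let $F$ be a continuous cylindrical function
of times up to $s<1$. By (S1) and the invariance of $p$,
\[
 p_\la(e^{(1-s)v}a)\int F\,d\nu_{\la,e^{(1-s)v}a}
 =p_\la(e^va)\int F(e^{-\cdot v}\gamma)\,Q_s\,d\nu_{\la,e^va}.
\]
The same identity with $F=1$, and with $(2v,e^{-v}a)$ in place of $(v,a)$, shows that
$Q_s$ is bounded in $L^2(\nu_{\la,e^va})$. Letting $s\to1$ gives (\ref{left}).
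\end{proof}

For the rest of this section and in the next one, we fix $\xi=\xi_i$. Choose a small
$r_0>0$ such that $\exp$ is a diffeomorphism near $\{|v|\le r_0\}$, and let $j(v)$ be
its Jacobian. Put
\begin{equation}\label{chart}
 g_t=e^{tv}\gamma_te^{-t\xi}.
\end{equation}
Then $g_1=e^v$. So $(\gamma,v)\mapsto g$ is a bijection from
$\Pea\times\{|v|<r_0\}$ onto the set $\mathcal V$ of those $g\in\Pe$ with
$g_1\in\exp\{|v|<r_0\}$. We identify these two sets, and we extend functions on them
by zero.

\emph{Until the end of Section 4, $w$ and $b$ are the developments of $g$, and
$\nabla$ and $D$ are the gradients with respect to $g$.} The right development of
$ge^{\cdot\xi}$ is
\[
 y_t=b_t+\int_0^t\Ad(g_s)\xi\,ds .
\]

\begin{lem}[Change of variable formula]\label{change}
\leavevmode
\begin{enumerate}
\item[$(1)$] On $\mathcal V$ we have $d\hnu=z_\la e^{-\la\Phi}d\nu_\la$, where
$z_\la>0$ is a constant and
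\[
 \Phi=(\xi,w_1)-(v,y_1)+\tfrac12(\kappa+1)|v|^2+\la^{-1}\log j(v).
\]
Thus $Uf=z_\la^{1/2}e^{-\la\Phi/2}f$ is unitary from $L^2(\mathcal V,\hnu)$ onto
$L^2(\mathcal V,\nu_\la)$.
\item[$(2)$] For a function $f$ vanishing outside $\{|v|\le r_0/2\}$, the conditions
$f\in\cS(\hnu)$, $f\in\cS(\nu_\la)$ and $Uf\in\cS(\nu_\la)$ are equivalent. When they
hold, $|\hat\nabla f|=(1+O(|v|))\,|Df|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Integrate (\ref{left}) against $\pi(dv)$ over $|v|<r_0$. Substitute $x=e^va$, so
that $dx=j(v)\,dv$, and use (S1). We find that the image of $\hnu|_{\{|v|<r_0\}}$
under $(\gamma,v)\mapsto e^{\cdot v}\gamma=ge^{\cdot\xi}$ has a density with respect
to $\nu_\la$ which is proportional to
\[
 j(v)^{-1}\exp\bigl(\la(v,y_1)-\tfrac12\la(\kappa+1)|v|^2\bigr).
\]
Now apply (\ref{right}).

(2) The cylindrical functions supported in $\mathcal V$ are the same in both
coordinate systems. For such a function, the derivative in the direction
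$(h,u)\in H_0\oplus\g$ equals $\nabla_k$, where
\[
 k_t=\Ad(e^{tv})h_t+\int_0^t\Ad(e^{sv})u\,ds .
\]
The map $(h,u)\mapsto k$ differs by $O(|v|)$ in operator norm from the unitary map
$(h,u)\mapsto(h_t+tu)_t$ of $H_0\oplus\g$ onto $H$. This gives the relation between
the gradients.

Since $|\Phi|\le C(1+|w_1|+|b_1|)$, the functions $e^{\pm\la\Phi}$ lie in every
$L^p(\mathcal V,\nu_\la)$. By H\"older's inequality, convergence in every $L^p$ is
therefore the same for the two measures. This proves the first equivalence. The
second follows from (S3) and the chain rule.
\end{proof}

\section{Comparison of the forms near a geodesic}

Define $T$ on $H$ by $T(h+tu)=T_\xi h+(\kappa-1)tu$ for $h\in H_0$ and $u\in\g$.
Explicitly,
\begin{equation}\label{Tw}
 \frac d{ds}(Tw)_s=[w_s,\xi]-\int_0^1[w_t,\xi]\,dt
 +(\tfrac12-s)[w_1,\xi]+(\kappa-1)w_1 .
\end{equation}
The eigenvalues of $I+T$ are the $\zeta_k(\xi)$ together with $d$ copies of $\kappa$.
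By Lemma~\ref{hessian}, we may apply Lemma~\ref{model}. Let $B$ be the operator
associated with $q_T$, and put $\|u\|_B^2=q_T(u)+\|u\|^2$. The eigenvalues of $B$
below $\kappa$ are exactly the elements of $\Lambda(\xi)$ below $\kappa$.

For small $\ep>0$, let
\[
 \cO=\{(\gamma,v)\mid\|\gamma-l_\xi\|_*<\ep,\ |v|<\ep\}\subset\mathcal V .
\]

\begin{lem}\label{remainder}
If $\ep$ is small and $\la\ge\ep^{-2}$, then for all $u\in\DD^{1,2}$,
\[
 \la\int_{\cO}|D\Phi-Tw|^2u^2\,d\nu_\la\le C\ep^2\|u\|_1^2 .
\]
\end{lem}

\begin{proof}
We first compute $\nabla\Phi$. For $k\in H$, (S3) gives
\[
 \nabla_k(\xi,w_1)=\int_0^1(\Ad(g_s)\xi,\dot k_s)\,ds,\qquad
 \nabla_ky_1=k_1+\int_0^1[\dot k_s,y_1-y_s]\,ds .
\]
Differentiating $e^v=g_1$ gives $k_1=\int_0^1\Ad(e^{sv})\nabla_kv\,ds$. Hence
$\nabla_kv=k_1-\frac12[v,k_1]+O(|v|^2|k_1|)$. Since $\ad$ is skew-symmetric, we obtain
\begin{equation}\label{gradPhi}
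 \frac d{ds}(\nabla\Phi)_s=\Ad(g_s)\xi-y_1+\kappa v+[v,\tfrac12y_1-y_s]
 +O\bigl(|v|^2(1+|y_1|)+\la^{-1}\bigr).
\end{equation}

Next we linearize (\ref{gradPhi}) on $\cO$. Put $x_t=g_t-I$, so that
$\|x\|_*\le C\ep$ on $\cO$, and put
\[
 \cR=\ep\|w\|_\infty+\|x-w\|_\infty+\|b-w\|_\infty+\la^{-1}.
\]
Then $\ep\|x\|_\infty+\ep\|b\|_\infty\le C\cR$. We write $\approx$ for equality up to
an error whose $L^2(ds)$ norm is at most $C\cR$. On $\cO$ we have the following.
\begin{itemize}
\item $|v|^2\le C\ep|x_1|$ and $v=x_1+O(|v|^2)$. So $v\approx w_1$, and the last term
of (\ref{gradPhi}) is $\approx0$.
\item $\Ad(g_s)\xi=\xi+[x_s,\xi]+O(|x_s|^2)$, and the $L^2(ds)$ norm of $|x_s|^2$ is
at most $C\ep\|x\|_\infty$. So
\[
 \Ad(g_s)\xi\approx\xi+[w_s,\xi],\qquad y_1\approx\xi+w_1+\int_0^1[w_t,\xi]\,dt .
\]
\item $y_s=s\xi+O(\|b\|_\infty+\|x\|_\infty)$ and $|v|<\ep$. So
$[v,\frac12y_1-y_s]\approx(\frac12-s)[w_1,\xi]$.
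\end{itemize}
Comparing with (\ref{Tw}), we get $|\nabla\Phi-Tw|\le C\cR$. Also, the $L^2(ds)$ norm
of $(\Ad(g_s^{-1})-1)\frac d{ds}(Tw)_s$ is at most $C\ep\|w\|_\infty$. Hence (S5) gives
\[
 |D\Phi-Tw|\le C\cR\qquad\text{on }\cO .
\]

Finally we estimate $\cR$. By (S2),
\[
 x_t-w_t=\int_0^tx_s\,dw_s+O(\la^{-1}),\qquad
 b_t-w_t=\int_0^t(\Ad(g_s)-1)\,dw_s .
\]
Let $m$ be a real component of one of these two stochastic integrals, or of $\ep w$.
It is a continuous martingale, and $\langle m\rangle_1\le C\ep^2/\la$ on $\cO$. The
exponential martingale inequality
\[
 \nu_\la\bigl(\|m\|_\infty\ge t,\ \langle m\rangle_1\le s\bigr)\le2e^{-t^2/(2s)},
\]
together with $\la\ge\ep^{-2}$, gives
$\int\exp(c\la\ep^{-2}\cR^21_{\cO})\,d\nu_\la\le C$ for a small $c>0$. Now apply
(\ref{ngs}) with $V=c\la\ep^{-2}\cR^21_{\cO}$.
\end{proof}

\begin{pro}\label{local}
Let $\ep$ be small and $\la\ge\ep^{-2}$. If $f\in\cS(\hnu)$ vanishes outside $\cO$, then
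\[
 (1-C\ep)\|Uf\|_B\le\|f\|_A\le(1+C\ep)\|Uf\|_B .
\]
\end{pro}

\begin{proof}
Put $u=Uf$. By Lemma~\ref{change}, we have $\|f\|=\|u\|$ and
\[
 \la^{-1/2}\|\hat\nabla f\|
 =(1+O(\ep))\,\la^{-1/2}\bigl\|Du+\tfrac\la2u\,D\Phi\bigr\|_{L^2(\nu_\la)} .
\]
By Lemma~\ref{remainder}, replacing $D\Phi$ by $Tw$ changes the right-hand side by at
most $C\ep\|u\|_1$. By Lemma~\ref{model} (1), this is at most $C\ep\|u\|_B$.
\end{proof}

\section{A Hardy type inequality on the pinned path group}

In this section we work on $\Pea$, and $b$ is again the right development of
$\gamma$. Put
\[
 \bar b_t=b_t-tb_1,\qquad Z_t=\gamma_t-I-b_1\int_0^t\gamma_s\,ds,\qquad
 \eta^2=\|\bar b\|_*^2+\|Z\|_*^2 .
\]
The function $\eta$ vanishes on geodesics. We measure the distance to $l_{\xi_i}$ by
\[
 d_i^2=\|\gamma-l_{\xi_i}\|_*^2+\|(b_t-t\xi_i)_t\|_*^2 .
\]
The next lemma is deterministic. It holds for any pair $(\gamma,b)$ of continuous
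paths with $\gamma\in\Pea$ and $\varphi<M$, so its constants do not depend on $\la$.

\begin{lem}\label{compact}
On $\D$ the following hold.
\begin{enumerate}
\item[$(1)$] $|b_1|\le C(1+\eta)$.
\item[$(2)$] For every $\ep>0$ there is $c(\ep)>0$ such that $\min_id_i\ge\ep$ implies
$\eta\ge c(\ep)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is clear when $\varphi=|b_1|$. In the other cases there are $t_0>0$ and
$\delta_0<1$ such that $|\gamma_t-I|\le\delta_0$ for all $t\le t_0$ and
$\gamma\in\D$. For the first functional this is the assumption $M<1$. For the third it
follows from H\"older continuity. For the second it follows from the
Garsia--Rodemich--Rumsey inequality
$|\gamma_t-\gamma_s|\le C\varphi(\gamma)|t-s|^{\theta/2}$ \cite{grr}. Since
\[
 tb_1=\gamma_t-I-Z_t-b_1\int_0^t(\gamma_s-I)\,ds,
\]
we get $(1-\delta_0)t|b_1|\le1+|Z_t|$ for $t\le t_0$. Integrate this over $[0,t_0]$.

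(2) Consider a sequence in $\D$ along which $\eta\to0$. By (1), we may pass to a
subsequence along which $b_1$ converges to some $\xi\in\g$. Then $b_t-t\xi\to0$ in
$\|\cdot\|_*$. Solving the linear equation that defines $Z$, we get
\[
 \gamma_t-e^{tb_1}=Z_t+\int_0^tb_1e^{(t-s)b_1}Z_s\,ds .
\]
So $\|\gamma-l_\xi\|_*\to0$, and in particular $e^\xi=a$. Along a further subsequence,
$\gamma_t\to l_\xi(t)$ for almost every $t$.

It follows that $\varphi(l_\xi)\le M$. For the integral this is Fatou's lemma, for the
two suprema it follows from the continuity of $l_\xi$, and for $|b_1|$ it is immediate.
By (A), $\xi=\xi_i$ for some $i$. Thus $d_i\to0$ along the subsequence, which proves (2).
\end{proof}

\begin{pro}\label{hardy}
For all $f\in\mathrm D(\E_{\la,\D})$,
\[
 \la\|\eta f\|^2\le C\bigl(\|f\|^2+\la^{-1}\|\nabla f\|^2\bigr).
\]
\end{pro}

\begin{proof}
Write $\mathbb E$ for the expectation under $\nu_{\la,a}$. We claim that, for $Y=\bar b$
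and $Y=Z$, for $0\le t\le1$, and for matrix valued $F\in\cS(\nu_{\la,a})$,
\begin{equation}\label{divergence}
 \la\,|\mathbb E(Y_t,F)|\le C\,\mathbb E\bigl(|F|+|\nabla F|\bigr).
\end{equation}
For $Y=\bar b$, this is (S4) with $h_s=(s\wedge t-st)\sigma_\alpha$.

For $Y=Z$, we may assume $t<1$ by continuity. Let $t_j=jt/k$ for $0\le j\le k$. By (S2)
and (S1),
\[
 Z_t=\lim_{k\to\infty}\sum_{j<k}(\bar b_{t_{j+1}}-\bar b_{t_j})\gamma_{t_j}
 +\frac{\Gamma}{2\la}\int_0^t\gamma_s\,ds\qquad\text{in }L^2(\nu_{\la,a}).
\]
Define $h=h^{j,\alpha}\in H_0$ by $\dot h=(1_{[t_j,t_{j+1}]}-t/k)\sigma_\alpha$. Then
$\int_0^1(\dot h,db)=(\bar b_{t_{j+1}}-\bar b_{t_j},\sigma_\alpha)$. Applying (S4) to the
functions $(\sigma_\alpha\gamma_{t_j},F)$ and summing, we get
\[
 \la\,\mathbb E\sum_j\bigl((\bar b_{t_{j+1}}-\bar b_{t_j})\gamma_{t_j},F\bigr)
 =\mathbb E\sum_{j,\alpha}\Bigl\{(\sigma_\alpha h^{j,\alpha}_{t_j}\gamma_{t_j},F)
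 +(\sigma_\alpha\gamma_{t_j},\nabla_{h^{j,\alpha}}F)\Bigr\}.
\]
Here $|h^{j,\alpha}_{t_j}|\le1/k$. Also, for fixed $\alpha$, the $h^{j,\alpha}$ are the
projections to $H_0$ of orthogonal vectors of $H$ with norm at most $k^{-1/2}$, so that
$\sum_j|\nabla_{h^{j,\alpha}}F|\le|\nabla F|$. This proves (\ref{divergence}).

Now let $f$ be cylindrical, and take $F=Y_tf^2$. By (S3), we have
$|\nabla Y_t|\le C(1+|b_t|+\|b\|_*)$, and clearly $\|b\|_*\le\eta+C|b_1|$. Integrate
(\ref{divergence}) against $dt$ plus the unit mass at $t=1$, and add the two cases. This
gives
\[
 \la\,\mathbb E[\eta^2f^2]\le C\,\mathbb E\bigl[(1+|b_1|+\eta)f^2+\eta|f||\nabla f|\bigr].
\]
Since $\eta$ and $b_1$ have all moments, the inequality extends to bounded
$f\in W^{1,2}$, by approximation with uniformly bounded cylindrical functions. If such an
$f$ vanishes outside $\D$, then Lemma~\ref{compact} (1) gives
\[
 \la\|\eta f\|^2\le C\|f\|^2+C\|\eta f\|\bigl(\|f\|+\|\nabla f\|\bigr).
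\]
Young's inequality yields the assertion for bounded $f$. The general case follows by
truncation.
\end{proof}

\section{Proof of the main theorem}

For a nonnegative self-adjoint operator $A$, we write $\|f\|_A=\|(A+1)^{1/2}f\|$. This
agrees with the earlier notation.

\begin{lem}\label{abstract}
Let a compact interval $\mathcal I\subset[0,\infty)$ be contained in an open interval
$\mathcal I'$. There is $\ep_0>0$, depending only on $\mathcal I$ and $\mathcal I'$, with
the following property. Let $A,B\ge0$ be self-adjoint operators in Hilbert spaces
$\mathcal H$ and $\mathcal K$. Let $J:\mathcal H\to\mathcal K$ be a contraction such that
$J$ and $J^*$ preserve the form domains. Suppose that, for some $\ep\le\ep_0$,
\begin{align}
 \|Jf\|_B&\le(1+\ep)\|f\|_A,& \|J^*u\|_A&\le(1+\ep)\|u\|_B,\label{J1}\\
 \|f-J^*Jf\|&\le\ep\|f\|_A,& \|u-JJ^*u\|&\le\ep\|u\|_B.\label{J2}
\end{align}
Then $\operatorname{rank}1_{\mathcal I}(A)\le\operatorname{rank}1_{\mathcal I'}(B)$ and
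$\operatorname{rank}1_{\mathcal I}(B)\le\operatorname{rank}1_{\mathcal I'}(A)$.
\end{lem}

\begin{proof}
Assume $\ep\le1$, and put $R_A=(A+1)^{-1}$ and $R_B=(B+1)^{-1}$. Since
$(f,R_Af)=\sup_{\|f'\|_A\le1}(f,f')^2$, and likewise for $B$, (\ref{J1}) gives
\[
 JR_AJ^*\le(1+\ep)^2R_B,\qquad J^*R_BJ\le(1+\ep)^2R_A .
\]
By (\ref{J2}), we have $\|(1-J^*J)R_A\|\le\ep$ and $\|(1-JJ^*)R_B\|\le\ep$. Therefore
\[
 R_B-2\ep\le JJ^*R_BJJ^*\le(1+\ep)^2JR_AJ^* .
\]
It follows that $\|R_B-JR_AJ^*\|\le5\ep$, and hence $\|R_BJ-JR_A\|\le6\ep$.

Let $[x-\rho,x+\rho]$ be the image of $\mathcal I$ under $t\mapsto(1+t)^{-1}$. Choose
$\rho'>\rho$ such that $|(1+t)^{-1}-x|\ge\rho'$ for all $t\ge0$ outside $\mathcal I'$. Let
$f$ be a unit vector in the range of $1_{\mathcal I}(A)$. Then
\[
 \|(R_B-x)Jf\|\le\rho+6\ep,\qquad
 \|Jf\|\ge\|J^*Jf\|\ge1-\ep(1+\max\mathcal I)^{1/2}.
\]
If $1_{\mathcal I'}(B)Jf=0$, then $\|(R_B-x)Jf\|\ge\rho'\|Jf\|$, which is impossible for
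small $\ep$. So $1_{\mathcal I'}(B)J$ is injective on the range of $1_{\mathcal I}(A)$.
This gives the first inequality, and the second follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{strong}$]
We may assume $\mathcal I\subset[0,\infty)$. Fix $\kappa>\sup\mathcal I'$, and let $A$ be
the operator of Section 3. Let $U_i$ and $B_i$ be the operators of Sections 3 and 4 for
$\xi=\xi_i$, and put $B=\bigoplus_{i=1}^NB_i$. By (\ref{sum}) and Lemma~\ref{model}, the
spectral projections of $A$ and $B$ on subsets of $\mathcal I'$ have ranks given by
$n_\la$ and $n_\infty$.

It therefore suffices to do the following: for each small $\ep$ and all $\la$ large
depending on $\ep$, construct a contraction $J$ satisfying (\ref{J1}) and (\ref{J2}) with
$C\ep$ in place of $\ep$. Below, $o(1)$ refers to $\la\to\infty$ with $\ep$ fixed, and it
is uniform in the functions $f$ and $u$.

\smallskip\noindent
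\emph{Cut-off functions.}
Let $\chi:\RR\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\frac14]$ and to $0$ on
$[\frac12,\infty)$. Put $M_0=\max_i\varphi(l_{\xi_i})<M$. On $\Pea\times\g$ define
\[
 \rho_i^2=d_i^2+|v|^2,\qquad \chi_i=\chi\bigl(\rho_i^2/\ep^2\bigr),\qquad
 \psi_i=\chi_i\cdot\chi\Bigl(\frac{\varphi-M_0}{M-M_0}\Bigr).
\]
For small $\ep$ the sets $\{\rho_i<\ep\}$ are disjoint. Each is contained in the set $\cO$
of Section 4 for $\xi=\xi_i$. Also, $\psi_i$ vanishes outside $\D\times\g$.

On $\{\rho_i<\ep\}$ the development of $\gamma$ is bounded in $\|\cdot\|_*$. So (S3) and
Lemma~\ref{phi} show that $\chi_i,\psi_i\in\cS(\hnu)$, with gradients bounded by a
constant depending only on $\ep$. By Lemma~\ref{change} (2), the same holds when they are
viewed on $\Pe$ through the map (\ref{chart}) for $\xi_i$. The Leibniz rule and the
disjointness of the supports give
\begin{equation}\label{leibniz}
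 \sum_i\|\psi_if\|_A^2\le(1+o(1))\|f\|_A^2,\qquad
 \|\chi_if\|_A\le(1+o(1))\|f\|_A,\qquad
 \|\psi_iu\|_{B_i}\le(1+o(1))\|u\|_{B_i}.
\end{equation}

Define $J:L^2(\D\times\g,\hnu)\to\bigoplus_{i=1}^NL^2(\nu_\la)$ by
\[
 Jf=\bigl(U_i(\psi_if)\bigr)_{i=1}^N,\qquad\text{so that}\qquad
 J^*u=\sum_iU_i^{-1}(\psi_iu_i).
\]
This is a contraction, with $J^*J=\sum_i\psi_i^2$ and $JJ^*=\bigoplus_i\psi_i^2$.

\smallskip\noindent
\emph{Proof of $(\ref{J1})$.}
For cylindrical $f$ and $u_i$, Lemma~\ref{change} (2), Proposition~\ref{local} and
(\ref{leibniz}) give
\[
 \|Jf\|_B\le(1+C\ep)\|f\|_A,\qquad \|J^*u\|_A\le(1+C\ep)\|u\|_B,\qquad
 \|U_i(\chi_if)\|_{B_i}\le2\|f\|_A .
\]
By density, these bounds extend to all $f\in W^{1,2}(\hnu)$ and $u_i\in\DD^{1,2}$. Since
$J^*u$ vanishes outside $\D\times\g$, it lies in the form domain of $A$. This proves
(\ref{J1}).

\smallskip\noindent
\emph{Proof of $(\ref{J2})$.}
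Let $g$ have law $\nu_\la$, and use (\ref{chart}) for $\xi=\xi_i$. By (S2), we have
$\int|g_t-g_s|^{2p}d\nu_\la\le C_p(|t-s|/\la)^p$ for all $p\ge1$. By Kolmogorov's
criterion, $g\to I$ in probability in every H\"older norm of exponent less than $1/2$.
Hence, in probability, $v\to0$ and $\gamma=e^{-\cdot v}ge^{\cdot\xi_i}\to l_{\xi_i}$ in
these norms, and $y_t\to t\xi_i$ uniformly.

By (\ref{development}), the right development of $\gamma$ is
$\int_0^t\Ad(e^{-sv})\,dy_s-tv$. An integration by parts shows that it also tends
uniformly to $t\xi_i$. Each of the first three functionals in Definition~\ref{domain} is a
seminorm dominated by one of the above H\"older norms; for the second this uses
$2m(1-\theta)>1$. So in all four cases $\rho_i\to0$ and
$\varphi(\gamma)\to\varphi(l_{\xi_i})$ in probability. Thus $\nu_\la(\psi_i\ne1)\to0$, and
(\ref{small}) and Lemma~\ref{model} (1) give
\begin{equation}\label{flat}
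 \|1_{\{\psi_i\ne1\}}u_i\|\le o(1)\|u_i\|_{B_i}.
\end{equation}
This proves the second inequality of (\ref{J2}).

For the first, let $f$ be in the form domain of $A$. Applying Proposition~\ref{hardy} to
the Hermite coefficients of $f$ in $v$, we get $\la\|\eta f\|^2\le C\|f\|_A^2$. Gaussian
integration by parts gives
\[
 \la\kappa\bigl\||v|f\bigr\|^2=d\,\|f\|^2+2\int f\,(v,\partial_vf)\,d\hnu,
\]
and hence $\la\||v|f\|^2\le C\|f\|_A^2$. If $\min_i\rho_i>\ep/2$, then $|v|\ge\ep/4$ or
$\min_id_i\ge\ep/4$. By Lemma~\ref{compact} (2), we conclude that
\[
 \|1_{\{\min_i\rho_i>\ep/2\}}f\|\le o(1)\|f\|_A .
\]
Since $\chi_i=1$ where $\rho_i\le\ep/2$, we have
\[
 0\le1-\sum_i\psi_i^2\le1_{\{\min_i\rho_i>\ep/2\}}+\sum_i1_{\{\psi_i\ne1\}}\chi_i .
\]
Finally, (\ref{flat}) applied to $u_i=U_i(\chi_if)$ gives
$\|1_{\{\psi_i\ne1\}}\chi_if\|\le o(1)\|f\|_A$. Therefore
$\|f-J^*Jf\|\le o(1)\|f\|_A$, and Lemma~\ref{abstract} completes the proof.
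\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
Each $e_j$ is less than $R$, because $R\notin\Lambda$. Each $e_j$ is at distance greater
than $r$ from $\Lambda^a$, because otherwise $N_R$ would jump at $r$. So, for all small
$s>0$, we have $[e_j-s,e_j+s]\cap[0,\infty)\subset F_{R,r}$, and $(e_j-3s,e_j+3s)$
contains no point of $\Lambda$ other than $e_j$. For large $\la$,
Theorem~\ref{strong} gives
\[
 n_\infty(\{e_j\})\le n_\la\bigl((e_j-s,e_j+s)\bigr)
 \le n_\la\bigl([e_j-s,e_j+s]\bigr)\le n_\infty\bigl((e_j-2s,e_j+2s)\bigr)
 =n_\infty(\{e_j\}).
\]
Thus the spectrum in $(e_j-s,e_j+s)$ consists of eigenvalues whose total multiplicity is
that of $e_j$ in $\Lambda$.

The remaining set $F_{R,r}\setminus\bigcup_j(e_j-s,e_j+s)$ is compact and disjoint from
the closure $\Lambda\cup\Lambda^a$ of $\Lambda$. Cover it by the interiors of finitely many
compact intervals which are disjoint from this closure. By Theorem~\ref{strong}, $n_\la$
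vanishes on each of these intervals for large $\la$, so the remaining set contains no
spectrum. This proves (1), together with $|e_j(\la)-e_j|<s$ for large $\la$. Since $s$ can
be taken arbitrarily small, (2) follows.
\end{proof}

\end{document}
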